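\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Square roots of Wiener-Hopf operators]{On the Kato square root problem for Wiener-Hopf operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the operator in $L^2(\R_+)$ generated by a closed sectorial Wiener-Hopf form. We prove that the domain of $W^{1/2}$ equals the form domain for all symbols with a given modulus $\rho$ if and only if $\log\rho$ has bounded mean oscillation. Otherwise the equality fails generically, and we obtain explicit counterexamples with smooth symbols. The same condition is necessary and sufficient for the square root of a self-adjoint Wiener-Hopf operator to depend on its symbol in a Lipschitz way. We also find all symbols for which the domain of $W^\theta$, $1/2<\theta\le1$, is the natural weighted Hardy space.
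\end{abstract}

\maketitle

\section{Introduction. Main results}

{\bf 1.1.}
An unbounded Wiener-Hopf operator in $L^2(\R_+)$ is most naturally introduced through the form
\begin{equation}
w[f,g]=\int_{\R_+}\int_{\R_+}w(x-y)f(y)\ov{g(x)}\,dxdy,\qquad f,g\in C_0^\infty(\R_+),
\label{eq:form}
\end{equation}
whose kernel is a distribution. Yafaev \cite{Ya} proved that a real semibounded form of this type is closable exactly when $w$ is the Fourier transform of an absolutely continuous measure $\varphi(\lambda)d\lambda$. In this case
\begin{equation}
w[f,g]=\int_\R\varphi\,\wh f\;\ov{\wh g}\,d\lambda,\qquad
\wh f(\lambda)=\frac1{\sqrt{2\pi}}\int_{\R_+}e^{ix\lambda}f(x)dx .
\label{eq:form2}
\end{equation}

His theorem also covers sectorial forms, for which $\Re w[f,f]\ge\gamma\|f\|^2$ with $\gamma>0$ and $|\Im w[f,f]|\le c\Re w[f,f]$. Indeed, closability depends only on the real part, and the Bochner-Schwartz theorem applied to $c\Re w\pm\Im w$ shows that the measure of the imaginary part is dominated by a multiple of that of the real part. Thus the closable sectorial forms \eqref{eq:form} are the forms \eqref{eq:form2} with $\varphi=\rho e^{iv}$, where $v$ is real, $\|v\|_\infty<\pi/2$ and
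\begin{equation}
\operatorname{ess\,inf}\rho>0,\qquad \int_\R(1+\lambda^2)^{-p}\rho(\lambda)d\lambda<\infty\quad\text{for some }p.
\label{eq:weight}
\end{equation}
We call such a function $\rho$ a {\it weight} and $\varphi$ a {\it sectorial symbol}. The $m$-sectorial operator generated by the closure of the form is denoted $W=W(\varphi)$.

From now on we identify $f$ with $\wh f$, and hence $L^2(\R_+)$ with the Hardy space $H^2$ of the upper half-plane $\C_+$. The domain $\D[w]$ of the closed form is then (see Lemma~\ref{dense}) the space
\[
H^2(\rho)=\Big\{f\in H^2:\ \|f\|_\rho^2:=\int_\R\rho|f|^2d\lambda<\infty\Big\}.
\]
The construction by forms says little about the domains of $W$ and of its powers. These domains are the subject of this paper.

\medskip

{\bf 1.2.}
For real symbols, the second representation theorem gives
\begin{equation}
\D(W^{1/2})=\D[w].
\label{eq:Kato}
\end{equation}
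Whether this remains true for a sectorial form is the {\it Kato square root problem} \cite{K1,K2}. In general the answer is negative. McIntosh \cite{Mc1} built a counterexample as an orthogonal sum of finite matrices; other abstract examples are discussed in \cite{Arl}, and abstract criteria in \cite{Arl,CK}. The answer is positive for elliptic operators in divergence form \cite{CMM,AHLMT} and for several classes of nonlocal operators \cite{Sku,Ha}. An earlier example of Lions \cite{Li}, the operator $d/dx$ on the half-line, is a Wiener-Hopf operator with $\D(W^{1/2})\ne\D(W^{*1/2})$. It is not sectorial, however, and so does not bear on \eqref{eq:Kato}.

A convolution on the whole line is a normal operator, so it satisfies \eqref{eq:Kato} trivially. On the half-line the answer depends on the oscillation of the symbol. Recall that $\|u\|_\BMO$ is the supremum of $|I|^{-1}\int_I|u-u_I|d\lambda$ over all intervals $I$, where $u_I$ is the mean of $u$ over $I$. Let $C_0(\R)$ be the space of real continuous functions tending to zero at infinity.

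\begin{theorem}\label{main}
Let $\rho$ be a weight. Equality \eqref{eq:Kato} holds for all sectorial symbols with $|\varphi|=\rho$ if and only if $\log\rho\in\BMO$.

If $\log\rho\notin\BMO$, then for every sectorial symbol $\varphi=\rho e^{iv}$ the functions $\psi$ for which $W(\varphi e^{i\psi})$ satisfies \eqref{eq:Kato} form a meagre subset of the ball $\|\psi\|_\infty<\pi/2-\|v\|_\infty$ in $C_0(\R)$.
\end{theorem}

So a Wiener-Hopf operator has property \eqref{eq:Kato}, and keeps it under small relative perturbations of its symbol, precisely when $\log|\varphi|\in\BMO$. The argument of the symbol need only be measurable. We will see in Section~6 that the condition holds for all L\'evy generators satisfying the sector condition. On the other hand, let
\begin{equation}
\varphi(\lambda)=\rho(\lambda)e^{i\varkappa\arctan\lambda},\qquad 0<|\varkappa|<1,
\label{eq:ex}
\end{equation}
where the weight $\rho$ is even and nondecreasing in $|\lambda|$. Then \eqref{eq:Kato} holds if and only if $\rho(2\lambda)/\rho(\lambda)$ is bounded. Hence it may fail for a $C^\infty$ symbol of arbitrarily slow growth.

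\medskip

{\bf 1.3.}
Theorem~\ref{main} has a quantitative form. Let $K(\varphi)$ be the least constant such that all $f\in H^2(\rho)$ belong to $\D(W^{1/2})\cap\D(W^{*1/2})$ and
\[
\|W^{1/2}f\|\le K(\varphi)\|f\|_\rho,\qquad \|W^{*1/2}f\|\le K(\varphi)\|f\|_\rho .
\]
We put $K(\varphi)=\infty$ if there is no such constant. By a theorem of Kato and Lions \cite{K2,Li}, equality \eqref{eq:Kato} is equivalent to $K(\varphi)<\infty$. Below $c_\alpha,C_\alpha$ are positive constants depending on $\alpha$ only.

\begin{theorem}\label{quant}
Let $\rho$ be a weight, $N=1+\|\log\rho\|_\BMO\le\infty$ and $0<\alpha<\pi/2$. Then
\begin{equation}
c_\alpha N^{\alpha/(2\pi)}\le\sup_{\|v\|_\infty\le\alpha}K(\rho e^{iv})\le C_\alpha\big(N\log^2(eN)\big)^{\alpha/\pi}.
\label{eq:quant}
\end{equation}
The exponent $\alpha/\pi$ on the right cannot be decreased.
\end{theorem}

One can also fix the argument and let the modulus vary. Let $\wt v$ be the conjugate function of $v$, and let $\osc\wt v=\operatorname{ess\,sup}\wt v-\operatorname{ess\,inf}\wt v$.

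\begin{theorem}\label{arg}
If $\|v\|_\infty\le\alpha<\pi/2$, then
\[
c_\alpha\exp\big(\tfrac12\osc\wt v\big)\le\sup_\rho K(\rho e^{iv})\le C_\alpha\exp\big(\tfrac12\osc\wt v\big),
\]
where the supremum is over all weights. In particular, it is finite if and only if $\wt v\in L^\infty(\R)$.
\end{theorem}

For self-adjoint operators with a common form domain, the counterpart of Kato's problem is whether the square root depends on the form in a Lipschitz way. This question comes from hyperbolic equations; see \cite{Mc2}. For the semibounded operators of \cite{Ya} it has the same answer.

\begin{theorem}\label{lip}
Let $\rho$ be a weight. There exists a constant $\Lambda$ such that
\begin{equation}
\big\|W(\rho(1+b))^{1/2}f-W(\rho)^{1/2}f\big\|\le\Lambda\|b\|_\infty\|f\|_\rho
\label{eq:lip}
\end{equation}
for all $f\in H^2(\rho)$ and all real $b$ with $\|b\|_\infty\le1/2$ if and only if $\log\rho\in\BMO$.
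\end{theorem}

\medskip

{\bf 1.4.}
For the other powers one expects that $\D(W^\theta)=H^2(\rho^{2\theta})$. If $0<\theta<1/2$, this is settled by two known results. According to Kato \cite{K1} and Lions \cite{Li},
\begin{equation}
\D(W^\theta)=\D(W^{*\theta})=[H^2,H^2(\rho)]_{2\theta},\qquad 0<\theta<1/2,
\label{eq:low}
\end{equation}
where the brackets denote complex interpolation. According to Cwikel, McCarthy and Wolff \cite{CMW} and Kislyakov and Xu \cite{KX}, for each $\beta\in(0,1)$,
\begin{equation}
[H^2,H^2(\rho)]_\beta=H^2(\rho^\beta)\quad\Longleftrightarrow\quad\log\rho\in\BMO .
\label{eq:CMW}
\end{equation}
Relation \eqref{eq:CMW} is the nearest predecessor of Theorem~\ref{main}. It does not reach the exponent $\theta=1/2$, where the argument of the symbol starts to matter, and Theorems~\ref{main}--\ref{lip} are proved without it. We do use it for $\theta>1/2$. Let $A_2$ be the Muckenhoupt class.

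\begin{theorem}\label{powers}
Let $\varphi=\rho e^{iv}$ be a sectorial symbol and $1/2<\theta\le1$. Then $H^2(\rho^{2\theta})\subset\D(W^\theta)$. These spaces coincide if and only if $\rho^{2\theta-1}e^{\wt v}\in A_2$.
\end{theorem}

For arbitrary measurable symbols, this criterion replaces the condition on the factorization index in the Vishik-Eskin theory \cite{Es}.

\medskip

{\bf 1.5.}
Section~2 collects standard facts. In Section~3 we prove the upper bounds by testing the resolvent equation against its solution multiplied by an analytic function of small argument. The lower bounds are obtained in Section~4, which completes the proofs of Theorems~\ref{main}, \ref{quant} and \ref{arg}. They rest on an explicit necessary condition for \eqref{eq:Kato} (Proposition~\ref{key}) and on a one-sided test for BMO (Lemma~\ref{bmo}). Theorems~\ref{lip} and \ref{powers} are proved in Section~5. Section~6 contains examples and a question left open.

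\section{Sectorial Wiener-Hopf operators. Preliminaries}

{\bf 2.1.}
The facts in this subsection can be found in \cite{Ga}. For $z\in\C_+$, put
\[
e_z(\lambda)=\frac{(\Im z/\pi)^{1/2}}{\lambda-\bar z},\qquad d\omega_z(\lambda)=|e_z(\lambda)|^2d\lambda .
\]
Thus $\omega_z$ is the harmonic measure. For a function $a$ on $\R$ we write $a(z)=\int a\,d\omega_z$. The conjugate function $\wt a$ is defined up to a constant by the requirement that $a+i\wt a$ extend analytically to $\C_+$. {\it Whenever a point $z$ is fixed, we normalize all conjugate functions to vanish at $z$.} Then, for $a,b\in L^2(\omega_z)$,
\begin{equation}
\int|\wt a|^2d\omega_z\le\int|a|^2d\omega_z,\qquad\int\wt a\,b\,d\omega_z=-\int a\,\wt b\,d\omega_z .
\label{eq:conj}
\end{equation}
If $v$ is real and $\|v\|_\infty\le\alpha<\pi/2$, Zygmund's inequality gives
\begin{equation}
\int e^{\pm\wt v}d\omega_z\le1/\cos\alpha .
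\label{eq:Zyg}
\end{equation}

Let $F$ belong to the Smirnov class of $\C_+$. If its boundary values are in $L^2(\R)$ or $L^\infty(\R)$, then $F\in H^2$ or $F\in H^\infty$, respectively. If they are in $L^1(\omega_z)$, then $F$ is their Poisson integral.

Throughout the paper $u=\log\rho$. By \eqref{eq:weight}, this function is bounded below and belongs to $L^2(\omega_z)$. Multiplication by the outer function
\begin{equation}
h=\exp\big((u+i\wt u)/2\big)
\label{eq:h}
\end{equation}
maps $H^2(\rho)$ unitarily onto $H^2$.

\medskip

{\bf 2.2.}
Let us identify the form domain.

\begin{lemma}\label{dense}
For every weight $\rho$, the Fourier transforms of functions in $C_0^\infty(\R_+)$ are dense in $H^2(\rho)$. Hence $\D[w]=H^2(\rho)$.
\end{lemma}

\begin{proof}
The closure $\mathcal M$ of these Fourier transforms is invariant under multiplication by $e^{ia\lambda}$, $a\ge0$. Take a positive integer $n\ge p$. The function $x^ne^{-x}$, extended by zero to $x<0$, is a limit of functions from $C_0^\infty(\R_+)$ in the Sobolev norm $\sum_{j\le n}\|f^{(j)}\|_{L^1}$. This norm dominates $\sup(1+|\lambda|)^n|\wh f(\lambda)|$. So $(\lambda+i)^{-n-1}\in\mathcal M$ by \eqref{eq:weight}. The invariant subspace $h\mathcal M\subset H^2$ therefore contains an outer function, and it equals $H^2$ by the Beurling-Lax theorem.
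\end{proof}

The operator $W$ is $m$-accretive and invertible, and $W^*=W(\bar\varphi)$. In particular, $t(W+t)^{-1}$ and $W(W+t)^{-1}$ are contractions for $t>0$. We use McIntosh's quadratic estimate \cite{Mc3} (see also \cite[Chapter~7]{Haase}). For an invertible $m$-accretive operator $W$, it states that
\begin{equation}
c\|W^{1/2}f\|^2\le\int_0^\infty\|W(W+t)^{-1}f\|^2dt\le C\|W^{1/2}f\|^2
\label{eq:quad}
\end{equation}
with absolute constants $c,C>0$, and that the integral is finite exactly for $f\in\D(W^{1/2})$. If $W=W^*$, the integral equals $\|W^{1/2}f\|^2$. Put
\[
S(\varphi)^2=\sup_{\|f\|_\rho=1}\int_0^\infty\|W(W+t)^{-1}f\|^2dt .
\]
By \eqref{eq:quad}, $K(\varphi)$ is comparable to $S(\varphi)+S(\bar\varphi)$ with absolute constants. It is thus enough to estimate $S$.

\section{Analytic multipliers. Upper bounds}

{\bf 3.1.}
In this subsection and the next, $N=1+\|u\|_\BMO<\infty$. The following construction is in the spirit of the Helson-Szeg\H{o} theorem.

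\begin{lemma}\label{mult}
There is an absolute constant $c_0\in(0,1/2]$ with the following property. Let $0<\eta\le\pi/2$, $\varepsilon=c_0\eta/N$ and $\tau>0$. Then there exists $k\in H^\infty$ such that, a.e. on $\R$,
\[
|\arg k|\le\eta/2,\qquad e^{-1}\le|k|\,(1+\rho/\tau)^{\varepsilon}\le e .
\]
\end{lemma}

\begin{proof}
The function $b=\log(1+e^u/\tau)$ is a $1$-Lipschitz function of $u$, so $\|b\|_\BMO\le2N$. By the Fefferman-Stein decomposition \cite[Chapter~VI]{Ga}, we have $b=b_1+\wt b_2+c$ with real $b_1,b_2,c$ and $\|b_j\|_\infty\le CN$. Choose $c_0$ so that $Cc_0\le1/2$. Then $\varepsilon\|b_j\|_\infty\le\eta/2<1$. The outer function $k=\exp(-\varepsilon(\wt b_2+c)+i\varepsilon b_2)$ has modulus $e^{-\varepsilon b+\varepsilon b_1}$ and argument $\varepsilon b_2$, as required.
\end{proof}

\begin{proposition}\label{upper}
If $\|v\|_\infty\le\pi/2-\eta$ with $\eta>0$, then $S(\rho e^{iv})\le CN^{1/2}\eta^{-1}$, where $C$ is an absolute constant.
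\end{proposition}

\begin{proof}
Let $f\in H^2(\rho)$, $t>0$ and $g=W(W+t)^{-1}f=f-t(W+t)^{-1}f$. Then $g\in H^2(\rho)$ and
\[
w[g,\chi]+t(g,\chi)=w[f,\chi],\qquad\forall\chi\in H^2(\rho).
\]
Take $k$ from Lemma~\ref{mult} with $\tau=t/\eta$. Since $k\in H^\infty$, we may put $\chi=kg$:
\[
\int(\varphi+t)\bar k|g|^2d\lambda=\int\varphi\bar kf\bar g\,d\lambda .
\]
Here $\Re(\varphi\bar k)\ge\rho|k|\sin(\eta/2)\ge\pi^{-1}\eta\rho|k|$ and $\Re\bar k\ge\pi^{-1}|k|$. Taking real parts and using the Schwarz inequality, we get
\[
\int|k|(\eta\rho+t)|g|^2d\lambda\le\pi^2\int|k|\rho^2(\eta\rho+t)^{-1}|f|^2d\lambda .
\]
Since $\varepsilon<1$, we have $|k|(\eta\rho+t)\ge t/e$. Therefore
\[
\|W(W+t)^{-1}f\|^2\le e^2\pi^2\int t^{-2}(1+\eta\rho/t)^{-1-\varepsilon}\rho^2|f|^2d\lambda .
\]
It remains to integrate over $t$, using $\int_0^\infty t^{-2}(1+\eta\rho/t)^{-1-\varepsilon}dt=(\varepsilon\eta\rho)^{-1}$.
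\end{proof}

Applied to $\varphi$ and $\bar\varphi$, this proves the ``if'' part of Theorem~\ref{main}.

\medskip

{\bf 3.2.}
The upper bound in \eqref{eq:quant} follows by interpolation with the self-adjoint case. Let $\|v\|_\infty\le\alpha$ and
\[
\eta=\frac{\pi/2-\alpha}{\log(eN)},\qquad y_0=\frac{\pi/2-\eta}{\alpha}\ge1 .
\]
For $\zeta=x+iy$ with $|y|<\pi/(2\alpha)$, put $W_\zeta=W(\rho e^{\zeta v})$. The corresponding forms have the common domain $H^2(\rho)$ and are holomorphic in $\zeta$. By the Lax-Milgram theorem the resolvents $(W_\zeta+t)^{-1}$ are holomorphic too. So, for $\|f\|_\rho=1$ and $R<\infty$, the formula
\[
F(\zeta)(t)=W_\zeta(W_\zeta+t)^{-1}f,\qquad 0<t<R,
\]
defines a bounded holomorphic function with values in $L^2((0,R);H^2)$.

The symbol of $W_\zeta$ has modulus $\rho e^{xv}$ and argument $yv$. On the line $y=0$ it is real, so $\|F(x)\|\le e^{\alpha|x|/2}$. On the line $y=y_0$, Proposition~\ref{upper} gives
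\[
\|F(x+iy_0)\|\le C(N+2\alpha|x|)^{1/2}\eta^{-1}e^{\alpha|x|/2}.
\]
Apply the three lines theorem to $e^{-\zeta^2}F(\zeta)$ at the point $\zeta=i$ and let $R\to\infty$. This yields
\[
S(\rho e^{iv})\le C_\alpha(N^{1/2}/\eta)^{1/y_0}.
\]
Finally, $0\le1/y_0-2\alpha/\pi\le C_\alpha\eta$ and $\eta|\log(N^{1/2}/\eta)|\le C$. Hence the exponent $1/y_0$ can be replaced by $2\alpha/\pi$, which gives the required bound.

\medskip

{\bf 3.3.}
Let us prove the upper bound in Theorem~\ref{arg}. Now $\rho$ is an arbitrary weight, and we may suppose that $\wt v$ is bounded. The function $k=\exp((iv-\wt v)/2)$ is invertible in $H^\infty$, and $k/\bar k=e^{iv}$. So
\begin{equation}
w[f,g]=w_0[kf,g/k],
\label{eq:fact}
\end{equation}
where $w_0$ is the form of the self-adjoint operator $W_0=W(\rho)$. Put $m=\|1/k\|_\infty$.

For $f\in H^2(\rho)$, let $G_t=W_0(W_0+t)^{-1}(kf)$ and $f_t=f-G_t/k$. Then $kf_t\in\D(W_0)$ and $W_0(kf_t)=tG_t$. It follows from \eqref{eq:fact} that $f_t\in\D(W)$ and $\|Wf_t\|\le mt\|G_t\|$. Therefore
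\[
\|W(W+t)^{-1}f\|\le\|f-f_t\|+t^{-1}\|Wf_t\|\le2m\|G_t\| .
\]
Since $\int_0^\infty\|G_t\|^2dt=\|kf\|_\rho^2$, we obtain
\[
S(\varphi)\le2m\|k\|_\infty=2\exp(\tfrac12\osc\wt v).
\]
The same bound holds for $\bar\varphi$.

\section{Reproducing kernels. Lower bounds}

{\bf 4.1.}
The equation $Wf=e_z$ can be solved by Wiener-Hopf factorization. For Toeplitz matrices this is classical \cite{CSW,Ro}. We check that it remains true for all sectorial symbols. Fix $z\in\C_+$ and introduce the outer functions
\[
A=h\exp\big((iv-\wt v)/2\big),\qquad B=h\exp\big((\wt v-iv)/2\big).
\]
Then $\varphi=A\bar B$ and $|B(z)|^2=e^{u(z)}$.

\begin{lemma}\label{res}
The function $f=W^{-1}e_z$ equals $e_z/(\ov{B(z)}A)$. In particular,
\begin{equation}
|f|^2d\lambda=e^{-u(z)}\rho^{-1}e^{\wt v}d\omega_z .
\label{eq:res}
\end{equation}
\end{lemma}

\begin{proof}
The function $f=e_z/(\ov{B(z)}A)$ is in the Smirnov class and satisfies \eqref{eq:res}. So $f\in H^2(\rho)$ by \eqref{eq:Zyg}. Let $g\in H^2(\rho)$. The Smirnov functions $g/e_z$ and $Bg/e_z$ belong to $L^1(\omega_z)$, the second one by the Schwarz inequality and \eqref{eq:Zyg}. Consequently,
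\[
\ov{w[f,g]}=\frac1{B(z)}\int\frac{Bg}{e_z}\,d\omega_z=\frac{g(z)}{e_z(z)}=\int\frac g{e_z}\,d\omega_z=(g,e_z).
\]
This means that $Wf=e_z$.
\end{proof}

\medskip

{\bf 4.2.}
The integral $\int(s-u)_+d\omega_z$ is continuous in $(z,s)$. It vanishes for large negative $s$, tends to infinity as $s\to\infty$, and increases strictly in $s$ where it is positive. So the equation
\begin{equation}
\int\big(s(z)-u\big)_+d\omega_z=1
\label{eq:s}
\end{equation}
defines a continuous function $s(z)$ on $\C_+$. Put
\[
\sigma_z=(s(z)-u)_+,\qquad q(z)=\omega_z(\{u<s(z)\}).
\]
The function $\sigma_z$ is a bounded probability density with respect to $\omega_z$, concentrated on a set of measure $q(z)$. It depends only on the modulus of the symbol. The argument enters through the linear functional
\begin{equation}
L_z(v)=\int\sigma_z\wt v\,d\omega_z-\wt v(z)=-\int\wt\sigma_zv\,d\omega_z .
\label{eq:L}
\end{equation}
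The middle expression does not depend on the normalization of $\wt v$.

\begin{proposition}\label{key}
Let $\varphi=\rho e^{iv}$ with $\|v\|_\infty\le\alpha<\pi/2$. Then, for all $z\in\C_+$,
\[
K(\varphi)^2\ge c_\alpha\exp|L_z(v)| .
\]
Thus the condition $\sup_z|L_z(v)|<\infty$ is necessary for \eqref{eq:Kato}.
\end{proposition}

\begin{proof}
We use $f=W^{-1}e_z$ as a test function in the definition of $S(\varphi)$. By \eqref{eq:res} and \eqref{eq:Zyg}, $\|f\|_\rho^2\le e^{-u(z)}/\cos\alpha$. Moreover, $W(W+t)^{-1}f=(W+t)^{-1}e_z$, and $W+t$ has the sectorial symbol $\varphi+t=:\exp(u_t+iv_t)$. Applying Lemma~\ref{res} to this symbol, we find that
\begin{equation}
\frac{S(\varphi)^2}{\cos\alpha}\ge\int_0^\infty e^{u(z)-u_t(z)}\int\frac{e^{\wt v_t}}{|\varphi+t|}\,d\omega_z\,dt .
\label{eq:test}
\end{equation}

Put $t=e^r$ and $s=s(z)$. Let $\nu$ be the restriction of $d\omega_z(\lambda)dr$ to the set $\{u(\lambda)<r<s\}$. It is a probability measure by \eqref{eq:s}. For $r<s$ we have $u_t-u\le\log(1+e^{r-u})\le\log2+\sigma_z$. Hence, on this set,
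\begin{equation}
e^{u(z)-u_t(z)}\ge\frac1{2e},\qquad\frac t{|\varphi+t|}\ge\frac12 .
\label{eq:onset}
\end{equation}
By Jensen's inequality, the right-hand side of \eqref{eq:test} is therefore at least
\[
\frac1{4e}\int e^{\wt v_t}d\nu\ge\frac1{4e}\exp\int\wt v_t\,d\nu .
\]

It remains to replace $v_t$ by $v$. Since $\Re(t/\varphi)>0$, we have
\[
|v_t-v|=|\arg(1+t/\varphi)|\le\frac\pi2\min\{e^{r-u},1\}.
\]
So it follows from \eqref{eq:conj} that
\[
\int|\wt v_t-\wt v|^2d\nu\le\int_{-\infty}^s\int|v_t-v|^2d\omega_z\,dr\le\frac{\pi^2}4\int\Big(\frac12+\sigma_z\Big)d\omega_z<4 .
\]
As $\int\wt v\,d\nu=L_z(v)$, we get $\int\wt v_t\,d\nu\ge L_z(v)-2$. Thus
\[
S(\varphi)^2\ge\tfrac14e^{-3}\cos\alpha\;e^{L_z(v)}.
\]
Passing to $\bar\varphi$ changes the sign of $L_z(v)$.
\end{proof}

\medskip

{\bf 4.3.}
To estimate the norm of $L_z$, we recall an inequality of M.~Riesz. Let $\sigma\ge0$ be bounded and $\int\sigma d\omega_z=1$. The function $F=\sigma+i\wt\sigma$ has positive real part in $\C_+$, and $F(z)=1$. Hence $\int F\log F\,d\omega_z=0$. Taking real parts, we see that
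\begin{equation}
\int\sigma\log\sigma\,d\omega_z\le\int\sigma\log|F|\,d\omega_z=\int\wt\sigma\arg F\,d\omega_z\le\frac\pi2\int|\wt\sigma|\,d\omega_z .
\label{eq:Riesz}
\end{equation}
For $\sigma=\sigma_z$, Jensen's inequality shows that the left-hand side is at least $\log(1/q(z))$. So the norm of \eqref{eq:L}, both on real $L^\infty(\R)$ and on $C_0(\R)$, is
\begin{equation}
\|L_z\|=\int|\wt\sigma_z|\,d\omega_z\ge\frac2\pi\log\frac1{q(z)} .
\label{eq:norm}
\end{equation}

The number $q(z)$ takes only the low values of $u$ into account. Nevertheless a uniform lower bound on it controls the whole oscillation of $u$. The proof is a stopping time argument of John-Nirenberg type.

\begin{lemma}\label{bmo}
If $q(z)\ge\delta>0$ for all $z\in\C_+$, then $\|u\|_\BMO\le C\delta^{-2}$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix $z$ and put $s_n=s(z)+2n/\delta$, $n=0,1,\ldots$. Let $Z_\tau$ be the planar Brownian motion started at $z$. It first hits $\R$ at a time $T$, and $Z_T$ has distribution $\omega_z$. Let $E_n$ be the event that $s(Z_\tau)=s_n$ for some $\tau<T$, and let $\tau_n$ be the first such time. By continuity, $E_{n+1}\subset E_n$.

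On $E_n$ we have $\omega_{Z_{\tau_n}}(\{u<s_n\})=q(Z_{\tau_n})\ge\delta$. On $E_{n+1}$, equation \eqref{eq:s} and Chebyshev's inequality give $\omega_{Z_{\tau_{n+1}}}(\{u<s_n\})\le\delta/2$. So, by the strong Markov property,
\begin{align*}
\PP(E_n\setminus E_{n+1})&\ge\PP\big(E_n,\ u(Z_T)<s_n\big)-\PP\big(E_{n+1},\ u(Z_T)<s_n\big)\\
&\ge\delta\,\PP(E_n)-\tfrac\delta2\,\PP(E_{n+1})\ge\tfrac\delta2\,\PP(E_n).
\end{align*}
Hence $\PP(E_n)\le(1-\delta/2)^n$.

Outside $E_n$ we have $s(Z_\tau)<s_n$ for all $\tau<T$, and so $\omega_{Z_\tau}(\{u<s_n\})\ge\delta$. As $\tau\to T$, this bounded martingale tends almost surely to the indicator of the event $u(Z_T)<s_n$. Thus $u(Z_T)<s_n$ almost surely outside $E_n$, and
\[
\omega_z(\{u\ge s_n\})\le(1-\delta/2)^n .
\]
Summing over $n$ and using \eqref{eq:s}, we obtain
\[
\int|u-s(z)|\,d\omega_z\le1+4\delta^{-2}.
\]
For an interval $I$ with centre $x$, take $z=x+i|I|$. Then $d\omega_z\ge c|I|^{-1}d\lambda$ on $I$, and the lemma follows.
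\end{proof}

\medskip

{\bf 4.4.}
We can now finish the proofs of the first three theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u\notin\BMO$. Then $\inf q=0$ by Lemma~\ref{bmo}, and $\sup_z\|L_z\|=\infty$ by \eqref{eq:norm}. So the closed sets
\[
\{\psi\in C_0(\R):\ |L_z(v+\psi)|\le n\ \text{for all }z\},\qquad n=1,2,\ldots,
\]
have empty interior. By Proposition~\ref{key}, their union contains every $\psi$ from our ball for which $K(\varphi e^{i\psi})<\infty$. This proves the second assertion and, by Baire's theorem, the ``only if'' part of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
Let $K$ be the supremum in \eqref{eq:quant}. Proposition~\ref{key} and \eqref{eq:norm} imply that
\begin{equation}
K\ge c_\alpha\,q(z)^{-\alpha/\pi},\qquad\forall z\in\C_+ .
\label{eq:Kq}
\end{equation}
By Lemma~\ref{bmo}, $\inf q\le CN^{-1/2}$, which gives the lower bound.

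To check the last assertion, let $u=0$ on $\R_-$ and $u=n>1$ on $\R_+$. Choose $z$ with $\omega_z(\R_-)=1/n$. Then $s(z)=n$ and $q(z)=1/n$. So $K\ge c_\alpha n^{\alpha/\pi}$ by \eqref{eq:Kq}, while $N\le1+n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arg}]
Only the lower bound remains. Take $z\in\C_+$ and a set $E\subset\R$ with $\delta=\omega_z(E)>0$. Let $u=0$ on $E$ and $u=1/\delta$ elsewhere. Then $s(z)=1/\delta$ and
\[
L_z(v)=\delta^{-1}\int_E\wt v\,d\omega_z-\wt v(z).
\]
The supremum of this expression over $E$ and $z$ equals $\osc\wt v$. Now apply Proposition~\ref{key}.
\end{proof}

\section{Self-adjoint operators. Higher powers}

{\bf 5.1.}
Let us prove the ``if'' part of Theorem~\ref{lip}. Suppose that $u\in\BMO$, $\|b\|_\infty=1$ and $f\in H^2(\rho)$. Put $W_\zeta=W(\rho(1+\zeta b))$ for $|\zeta|<3/4$. By Proposition~\ref{upper}, $\|W_\zeta^{1/2}f\|\le CN^{1/2}\|f\|_\rho$.

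As in Subsection~3.2, the resolvents are holomorphic in $\zeta$, and hence so is $W_\zeta^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(W_\zeta+t)^{-1}dt$. The functions
\[
n(W_\zeta+n)^{-1}W_\zeta^{1/2}f=nW_\zeta^{-1/2}\big(f-n(W_\zeta+n)^{-1}f\big)
\]
are therefore holomorphic. They are uniformly bounded and tend to $W_\zeta^{1/2}f$ as $n\to\infty$. So $W_\zeta^{1/2}f$ is holomorphic, and \eqref{eq:lip} follows from the Schwarz lemma.

\medskip

{\bf 5.2.}
Conversely, assume \eqref{eq:lip}. Let $W=W(\rho)$, and let $b$ be real with $\|b\|_\infty\le1$. The symmetric operators
\[
X_\varepsilon=\varepsilon^{-1}\big(W(\rho(1+\varepsilon b))^{1/2}-W^{1/2}\big)
\]
map $H^2(\rho)$ into $H^2$ with norm at most $\Lambda$. Let $X$ be their weak limit along a sequence $\varepsilon\to0$. Then $X$ is symmetric and $\|Xf\|\le\Lambda\|W^{1/2}f\|$. The form with symbol $\rho(1+\varepsilon b)$ equals $((W^{1/2}+\varepsilon X_\varepsilon)f,(W^{1/2}+\varepsilon X_\varepsilon)g)$. Comparing the terms of order $\varepsilon$, we find that
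\begin{equation}
\int\rho bf\bar g\,d\lambda=(Xf,W^{1/2}g)+(W^{1/2}f,Xg),\qquad f,g\in H^2(\rho).
\label{eq:der}
\end{equation}

Fix $z\in\C_+$ and put
\[
R_t=(W+t)^{-1},\quad f_t=R_te_z,\quad g_t=R_t^2e_z,\quad y=W^{-1/2}e_z .
\]
Then $\int_0^\infty\|f_t\|^2dt=\|y\|^2=e^{-u(z)}$ by \eqref{eq:res}. We will evaluate
\[
J=\int_0^\infty\int\rho bf_t\bar g_t\,d\lambda\,dt
\]
in two ways.

First, $W^{1/2}f_t=y-tR_ty$. By \eqref{eq:der} and the symmetry of $X$, the inner integral equals
\[
(f_t,XW^{1/2}g_t)-(XR_ty,tg_t)+(y,Xg_t).
\]
We have $W^{1/2}R_ty=f_t$, $\|Wg_t\|\le\|f_t\|$ and $\|tg_t\|\le\|f_t\|$. So each of the first two terms is at most $\Lambda\|f_t\|^2$ in modulus. For the third term we use that $\int_0^\infty g_tdt=W^{-1/2}y$, where the integral converges absolutely in $H^2(\rho)$. It follows that
\begin{equation}
|J|\le3\Lambda e^{-u(z)}.
\label{eq:J}
\end{equation}

Second, put $u_t=\log(\rho+t)$ and $\kappa_t=(\rho+t)^{-1}$. By Lemma~\ref{res},
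\[
f_t=e_z\exp\big(-(u_t+i\wt u_t+u_t(z))/2\big),\qquad
g_t=-\partial_tf_t=\tfrac12\big(\kappa_t+i\wt\kappa_t+\kappa_t(z)\big)f_t .
\]
Since $\rho\kappa_t=1-t\kappa_t$, this yields
\begin{equation}
-2e^{u(z)}\Im J=\int_0^\infty e^{u(z)-u_t(z)}\int b\,(1-t\kappa_t)\wt\kappa_t\,d\omega_z\,dt .
\label{eq:J2}
\end{equation}
Consider the bounded function
\[
\Sigma=\int_0^\infty e^{u(z)-u_t(z)}\kappa_t\,dt .
\]
We have $\int\Sigma\,d\omega_z=1$ because $\kappa_t(z)=\partial_tu_t(z)$. By \eqref{eq:conj},
\[
\int t\kappa_t|\wt\kappa_t|\,d\omega_z\le\int t\kappa_t^2\,d\omega_z\le\kappa_t(z).
\]
So the right-hand side of \eqref{eq:J2} differs from $\int b\,\wt\Sigma\,d\omega_z$ by at most $1$. As $b$ is arbitrary, \eqref{eq:J} gives $\int|\wt\Sigma|\,d\omega_z\le6\Lambda+1$.

By \eqref{eq:Riesz}, the integrals $\int\Sigma\log^+\Sigma\,d\omega_z$ are now bounded by a constant $M$ independent of $z$. On the other hand, \eqref{eq:onset} shows that $\Sigma\ge\sigma_z/(4e)$. Hence, for every $a>1$,
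\[
\frac1{4e}\le\int_{\{\sigma_z>0\}}\Sigma\,d\omega_z\le a\,q(z)+\frac M{\log a}.
\]
Taking $a$ large, we see that $\inf q>0$. By Lemma~\ref{bmo}, $u\in\BMO$. Theorem~\ref{lip} is proved. \qed

\medskip

{\bf 5.3.}
For Theorem~\ref{powers} we need the Devinatz-Widom criterion (see \cite[Chapter~B.4]{Ni}). Combined with the Helson-Szeg\H{o} and Hunt-Muckenhoupt-Wheeden theorems, it reads as follows. If $|U|=1$, then the Toeplitz operator $T_U$ on $H^2$ is invertible if and only if $U=\bar a/a$ for an outer function $a$ with $|a|^2\in A_2$. Recall also that an $A_2$ weight belongs to $L^1(\omega_z)$ and that its logarithm belongs to $\BMO$.

\begin{proof}[Proof of Theorem~\ref{powers}]
Put
\[
V=H^2(\rho),\quad\mathcal X=H^2(\rho^{2\theta}),\quad\mathcal Y=\D(W^{*(1-\theta)}),\quad\mathcal Z=H^2(\rho^{2-2\theta}).
\]
By \eqref{eq:low} and interpolation of weighted $L^2$ spaces, $\mathcal Y\subset\mathcal Z$ continuously; for $\theta=1$ both spaces equal $H^2$. The space $V$ is dense in $\mathcal Y$ and, by Lemma~\ref{dense}, in $\mathcal Z$. We regard the antiduals $\mathcal Z'\subset\mathcal Y'$ as subspaces of $V'$.

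By the Lax-Milgram theorem, $f\mapsto w[f,\cdot\,]$ is a bijection of $V$ onto $V'$. Let us check that it maps $\D(W^\theta)$ onto $\mathcal Y'$. For $f\in\D(W)$ and $g\in V$,
\[
|w[f,g]|\le\|W^\theta f\|\,\|W^{*(1-\theta)}g\| .
\]
Taking $g=f$, we get $\|f\|_\rho\le C\|W^\theta f\|$. Hence $\D(W^\theta)\subset V$, and the inequality extends to $f\in\D(W^\theta)$. Conversely, let $f\in V$ and $w[f,\cdot\,]\in\mathcal Y'$. Then $|(f,W^*g)|\le C\|W^{*(1-\theta)}g\|$ for $g\in\D(W^*)$. Equivalently, $|(f,W^{*\theta}\chi)|\le C\|\chi\|$ for $\chi\in\D(W^{*\theta})$, so that $f\in\D(W^\theta)$.

The Schwarz inequality gives $|w[f,g]|\le\|f\|_{\mathcal X}\|g\|_{\mathcal Z}$. So $\mathcal X$ is mapped into $\mathcal Z'$, whence $\mathcal X\subset\D(W^\theta)$. Equality holds if and only if $\mathcal Z'=\mathcal Y'$ and $\mathcal X$ is mapped onto $\mathcal Z'$. Every $f\in\mathcal X$ and $g\in\mathcal Z$ can be written as $f=h^{-2\theta}F$ and $g=h^{2\theta-2}G$ with $F,G\in H^2$, where $h$ is given by \eqref{eq:h}. Then
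\[
\varphi f\bar g=UF\bar G,\qquad U=\bar a_0/a_0,\qquad a_0=h^{2\theta-1}\exp\big((\wt v-iv)/2\big).
\]
Thus $\mathcal X=\D(W^\theta)$ if and only if $\mathcal Z'=\mathcal Y'$ and the injective operator $T_U$ is invertible. Note that $|a_0|^2=\rho^{2\theta-1}e^{\wt v}$.

If $|a_0|^2\in A_2$, then $T_U$ is invertible. Moreover, $(2\theta-1)u+\wt v\in\BMO$ and hence $u\in\BMO$. So $\mathcal Y=\mathcal Z$ by \eqref{eq:low} and \eqref{eq:CMW}.

Conversely, if $T_U$ is invertible, then $U=\bar a/a$ with an outer $a$ such that $|a|^2\in A_2$. Both $a$ and, by \eqref{eq:Zyg}, $1/a_0$ belong to $L^2(\omega_z)$. The Smirnov function $a/a_0$ is thus in $L^1(\omega_z)$ and is real on $\R$. Therefore it is constant, and $|a_0|^2\in A_2$.
\end{proof}

\section{Discussion}

{\bf 6.1.}
We first justify the two examples mentioned in Subsection~1.2.

\begin{example}
Let $\varphi$ be given by \eqref{eq:ex}. If $\rho(2\lambda)/\rho(\lambda)$ is bounded, then $u$ differs by a bounded function from a Lipschitz function of $\log|\lambda|$. So $u\in\BMO$, and \eqref{eq:Kato} holds.

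Otherwise there are points $a\ge1$ for which $n=u(2a)-u(a)$ is arbitrarily large. Put $z=iy$ with $y=a\cot(\pi/n)$. Then $\omega_z([-a,a])=2/n$ and
\[
\int(u(2a)-u)_+d\omega_z\ge2 .
\]
Hence $s(z)<u(2a)$, and $\sigma_z$ vanishes for $|\lambda|\ge2a$. The conjugate function of $\arctan\lambda$ is $\log|\lambda+i|$. It follows that
\[
\varkappa^{-1}L_z(v)=\int\sigma_z\log|\lambda+i|\,d\omega_z-\log(1+y)\le\log\big(3\tan(\pi/n)\big).
\]
The right-hand side tends to $-\infty$ as $n\to\infty$. By Proposition~\ref{key}, equality \eqref{eq:Kato} fails. Note that the kernel $w$ is real in this example and that the angle of the sector is arbitrarily small.
\end{example}

\begin{example}
Let $\Psi$ be the characteristic exponent of a L\'evy process, and suppose that $|\Im\Psi|\le C(1+\Re\Psi)$. Then $\varphi=1+\Psi$ is a sectorial symbol. Such symbols describe processes killed on leaving the half-line. The probabilistic Wiener-Hopf factorization \cite[Chapter~6]{Ky} gives
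\[
1+\Psi(\lambda)=\phi_+(-i\lambda)\,\phi_-(i\lambda),
\]
where $\phi_\pm$ are Bernstein functions. They are analytic in the right half-plane and have positive real part there. So their boundary values satisfy $|\arg\phi_\pm|\le\pi/2$, and $\log|\phi_\pm|$ are conjugates of bounded functions. Thus $\|\log|\varphi|\|_\BMO$ is bounded by an absolute constant. By Theorem~\ref{quant}, equality \eqref{eq:Kato} holds, with a bound on $K(\varphi)$ depending only on the angle. No regularity of the jump measure is needed.
\end{example}

\medskip

{\bf 6.2.}
Because Theorem~\ref{quant} is uniform in the symbol, it applies in the half-space $\R_+\times\R^{d-1}$. Let $\varphi(\lambda,\xi)$ satisfy $|\varphi|\ge1$ and $|\arg\varphi|\le\alpha<\pi/2$, and let $|\varphi(\cdot,\xi)|$ be a weight for each $\xi\in\R^{d-1}$. Consider the form $\int\varphi|\wh f|^2$ on all square integrable $f$ supported in the half-space for which the integral converges absolutely. The corresponding operator is the direct integral of the operators $W(\varphi(\cdot,\xi))$. It therefore satisfies \eqref{eq:Kato} if the functions $\log|\varphi(\cdot,\xi)|$ are bounded in $\BMO$. Since $\|\log|P|\|_\BMO\le C\deg P$ for every nonzero polynomial $P$, this covers all polynomial symbols with values in the sector, whether elliptic or not.

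Our results also hold for Toeplitz operators in $\ell^2(\mathbb Z_+)$ with integrable sectorial symbols bounded away from zero. Indeed, the Cayley transform identifies their closed forms with the forms considered above for $p=1$. It preserves conjugation and the classes $\BMO$ and $A_2$.

\medskip

{\bf 6.3.}
We have not found a criterion for \eqref{eq:Kato} for a single symbol with $\log\rho\notin\BMO$ and $\wt v\notin L^\infty(\R)$. By Theorem~\ref{main}, the equality is then exceptional and unstable. Proposition~\ref{key} gives an explicit necessary condition for it, which we do not claim to be sufficient.

\end{document}
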